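\documentclass[reprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title{Anderson mobility edge as the self-consistent percolation threshold of the localization landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Percolation of the effective potential of the localization landscape (LL) approximates the three-dimensional mobility edge near the band edges, but misses it at strong disorder. We prove that a percolation criterion becomes exact once the landscape is computed at the energy being tested. Consider the tight-binding model with uniform disorder, in any dimension, at any disorder strength and at any energy $E$ inside the spectrum, and let $u$ solve $(H-E)u=1$. Then $E$ is localized if and only if the connection probability of the region $\{1/|u|\le t\}$ decays exponentially for some $t>0$. As $t\to0$, the percolation correlation length lies within constant factors of the localization length defined by fractional moments, so the two have the same critical exponent. If a vanishingly small noise is added to the right-hand side, one sample distinguishes the phases: at small $t$, the largest cluster is logarithmic in the system size at localized energies and grows at least as a power at all others.
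\end{abstract}

\maketitle

The energy-disorder diagram of the three-dimensional Anderson model is divided by the \emph{mobility edge} (ME) into a localized and a delocalized phase~\cite{Anderson}. Its position is known from simulations~\cite{Slevin} and, approximately, from the self-consistent theory~\cite{Kroha}. On the rigorous side, the localized phase has several equivalent analytic characterizations~\cite{ASFH,GK}, and a proof of absolutely continuous spectrum at weak disorder has recently been reported~\cite{OpenAI}.

A geometric description of the ME was proposed by Filoche, Pelletier, Delande, and Mayboroda~\cite{FPDM}. They computed the localization landscape (LL) $u$~\cite{FM,ADJMF} of the Hamiltonian shifted by the bottom of its spectrum, and found numerically that the sublevel sets of $1/u$ begin to percolate close to the ME. For uniform disorder the agreement is approximate and ends near the disorder strength $W=14$. They also asked how the critical exponents of the two problems compare. Tonetti, Cugliandolo, and Tarzia~\cite{TCT1,TCT2} then showed that on the Bethe lattice the two transitions differ in both position and critical behavior, and asked whether another choice of the shift could reduce the discrepancy. Shifts into the spectrum had been used earlier, with a different landscape, to locate excited states~\cite{HB}.

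Here we prove that on $\mathbb Z^d$ a self-consistent shift makes the correspondence exact. This holds throughout the diagram, including the strong-disorder branch of the ME, and it extends to the correlation-length exponent. The Hamiltonian is
\begin{equation}
(H\psi)_n=-\sum_{m\sim n}\psi_m+V_n\psi_n ,\qquad V_n=W\nu_n ,
\end{equation}
where $m\sim n$ denotes nearest neighbors, $W>0$, and the $\nu_n$ are i.i.d. We assume that $V_n$ has a density $\rho$ supported on finitely many compact intervals, on which $0<\rho_-\le\rho\le\rho_+$. This includes the uniform law, and the binary law with its two atoms broadened by an arbitrarily small amount. We consider energies in
\begin{equation}
I=\operatorname{supp}\rho+(-2d,2d),
\end{equation}
which is the spectrum with finitely many points removed. For $\nu_n$ uniform on $[-1/2,1/2]$, this means $|E|<2d+W/2$.

Let $|n|$ be the maximum norm, $B_R=\{|n|\le R\}$, and $\partial B_R=\{|n|=R\}$. Write $H_X$ for the restriction of $H$ to a finite set $X$ (Dirichlet conditions) and $G_X=(H_X-E)^{-1}$, which exists almost surely. We fix $s=1/5$ and define the localization length $\xi(E)$ by
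\begin{equation}\label{eq:xi}
g_R=\max_{y\in\partial B_R}\Ex|G_{B_R}(0,y)|^s,\quad
\frac1\xi=\liminf_{R\to\infty}\frac{-\ln g_R}{R}.
\end{equation}
An energy is \emph{localized} if $\xi<\infty$, and the ME is the boundary of the localized region. This is the usual fractional-moment notion. Indeed, Theorems 1.2 and 1.3 of Ref.~\cite{ASFH} apply to bounded, compactly supported densities when $s<1/4$. They provide a constant $C_0$ for which three conditions are equivalent: (i) $\xi<\infty$; (ii) $C_0R^{3(d-1)}g_R<1$ for some $R\ge1$; (iii) the $s$th moment of the infinite-volume Green function decays exponentially. Where they hold, the spectrum is pure point, eigenstates decay exponentially, and wave packets do not spread~\cite{AM,ASFH}. At every other energy,
\begin{equation}\label{eq:ASFH}
g_R\ge C_0^{-1}R^{-3(d-1)}\quad\text{for all }R\ge1 .
\end{equation}

On a cube $\Lambda=B_N$ with periodic or Dirichlet conditions, we define the landscape \emph{at energy $E$} and its allowed region at level $t>0$ by
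\begin{equation}\label{eq:LL}
(H_\Lambda-E)u=f,\qquad \Omega_t=\{n\in\Lambda:\ 1/|u_n|\le t\}.
\end{equation}
The main case is $f=1$, but our bounds hold for any fixed source with $1\le f_n\le2$. For $f=1$, Eq.~\eqref{eq:LL} reads $(H_\Lambda-1/u)u=Eu$. Thus $\Omega_t$ is the set of sites at which the change of potential needed to make $u$ an eigenstate of energy $E$ is at most $t$.

Let $p_R(E,t)$ be the probability that a nearest-neighbor path in $\Omega_t$ joins $0$ to $\partial B_R$. For $f=1$ we define a correlation length and a threshold:
\begin{align}
\frac1{\xi_p(E,t)}&=\liminf_{R\to\infty}\frac{-1}{R}\ln\limsup_{N\to\infty}p_R(E,t),\\
t_c(E)&=\sup\{t>0:\ \xi_p(E,t)<\infty\},
\end{align}
with $\sup\emptyset=0$. Since $\Omega_t$ grows with $t$, the limit $\xi_p(E)=\lim_{t\downarrow0}\xi_p(E,t)$ exists in $[0,\infty]$.

At the bottom $E_0$ of the spectrum, $u$ is positive and $\Omega_t$ is the region that Ref.~\cite{FPDM} assigns to the energy $E_0+t$. The estimate of the ME given there is $E_0$ plus the percolation threshold in $t$, measured by crossings of the cube. Started from a general reference energy, the same prescription gives $E+t_c(E)$. It is self-consistent when $t_c(E)=0$. Our main result shows that the self-consistent energies are precisely those that are not localized.

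\begin{theorem}\label{thm:main}
Let $d\ge1$, $W>0$, and $E\in I$.

(a) There are $b$ and $R_0$, locally uniform in $(E,W)$, such that for all $0<t\le1$, $R\ge R_0$, and $N\ge2R$,
\begin{equation}\label{eq:lower}
p_R(E,t)\ge t\,(g_R/R)^b .
\end{equation}

(b) If $E$ is localized and $0<\lambda<1/(8\xi)$, there are $t_0>0$ and $C$ such that for all $t\le t_0$, $R\ge1$, and $N\ge2R$,
\begin{equation}\label{eq:upper}
p_R(E,t)\le Ce^{-\lambda R}.
\end{equation}
Both bounds are uniform in $f$ and in the boundary conditions. Consequently,
\begin{gather}
E\text{ is localized}\iff t_c(E)>0,\label{eq:iff}\\
\xi(E)/b\le\xi_p(E)\le8\,\xi(E).\label{eq:lengths}
\end{gather}
\end{theorem}

Parts (a) and (b) are proved in Appendices B and C. Taking logarithms in (a) gives $\xi_p(E,t)\ge\xi/b$ for every $t$, and (b) gives $\xi_p(E,t)\le1/\lambda$ for $t\le t_0$. Equations \eqref{eq:iff} and \eqref{eq:lengths} follow.

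For each fixed $t$, the energies at which $\Omega_t$ has exponentially decaying connections therefore lie in the localized phase, and as $t\downarrow0$ they exhaust it. One length scale is enough to certify localization. Indeed, Eqs.~\eqref{eq:ASFH} and \eqref{eq:lower} give a locally uniform exponent $b'$ such that every nonlocalized $E\in I$, including the ME itself, satisfies
\begin{equation}\label{eq:power}
p_R(E,t)\ge t\,R^{-b'}\qquad(t\le1,\ R\ge R_0,\ N\ge2R).
\end{equation}
Moreover, $b$ stays bounded near any point of the ME with $E\in I$. If either $\xi$ or $\xi_p$ diverges there as a power law, in $E$ or in $W$, then by Eq.~\eqref{eq:lengths} the other diverges with the same exponent.

The mechanism behind (a) is resonance. By tuning one on-site energy, an eigenvalue can be brought so close to $E$ that $|u|$ is large almost everywhere the corresponding eigenstate is not tiny. If that state decays slowly, it should carry a long cluster. There are two obstacles. First, the state changes sign, and a surface on which it nearly vanishes could cut the cluster without confining the wave. We exclude this by a probabilistic Harnack inequality for sign-changing solutions (Appendix A). Second, the resonant on-site energy must lie in the support of $\rho$, in the same rare samples in which the decay is slow. We show that this requirement costs only a constant factor in $g_R$.

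Theorem~\ref{thm:main} concerns probabilities over the disorder. The two phases can also be told apart in a single typical sample if the source is slightly random.

\begin{theorem}\label{thm:sample}
Let $E\in I$, let $\Lambda=B_N$ be periodic, and take $f_n=1+\alpha\zeta_n$, where $0\le\alpha\le1$ and the $\zeta_n$ are i.i.d., uniform on $[0,1]$, and independent of $V$. Let $D_N$ be the largest diameter of a connected component of $\Omega_t$.

(a) If $E$ is localized and $t\le t_0$, then $\Pb(D_N\le C\ln N)\to1$ as $N\to\infty$, for some $C$.

(b) If $E$ is not localized, there is $\kappa>0$ such that $\Pb(D_N\ge N^\kappa)\to1$, uniformly in $\alpha,t\ge N^{-\kappa}$.

(c) Suppose that, on $\mathbb Z^d$, $\|(H-E-i\eta)^{-1}\delta_0\|\to\infty$ almost surely as $\eta\downarrow0$. Then $\Pb(B_R\subset\Omega_t)\to1$ as $N\to\infty$, for all fixed $R$ and $\alpha,t>0$.
\end{theorem}

The proof is in Appendix D. The hypothesis of (c) is the Simon-Wolff signature of continuous spectrum~\cite{SW}. It holds, for example, when $\operatorname{Im}G(0,0;E+i0)>0$ almost surely. At such energies the allowed region fills the whole lattice in the thermodynamic limit, at every level $t$.

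These results have definite limits. Strictly binary disorder is not covered. The threshold $t_c$ is defined by the loss of exponential decay: for the constant source we prove Eq.~\eqref{eq:power} on the delocalized side, but not the existence of an infinite cluster. The length $\xi$ is a disorder-averaged one, and we do not compare it with the typical length measured by transfer matrices. Finally, Eq.~\eqref{eq:lengths} concerns the limit $t\downarrow0$. It leaves room for ordinary percolation exponents at fixed $t$, as found for the band-edge landscape on the Bethe lattice~\cite{TCT1}.

To conclude, the ME of the Anderson model is exactly the boundary of the region in which the self-consistent LL has a positive percolation threshold. The near-edge and strong-disorder branches, which the band-edge landscape treats differently, obey this one criterion. The associated correlation length has the same critical exponent as the localization length $\xi$.

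\appendix

\subsection*{Appendix A: A Harnack inequality for sign-changing solutions}

Constants $c,C>0$ may change from line to line. They never depend on $R$, $N$, $t$, or the source. In Appendices A and B they are locally uniform in $(E,W)$. We use the standard bound
\begin{equation}\label{eq:apriori}
\Ex|G_X(x,y)|^{1/2}\le C
\end{equation}
(Ref.~\cite{AM}; Lemma 2.1 of Ref.~\cite{ASFH}). Its proof averages only over $V_x$ and $V_y$, so it holds for every finite subset $X$ of the lattice or of a torus.

Call a polynomial \emph{multiaffine} if it is affine in each variable, and let $\|P\|$ be the largest modulus of its coefficients. The next estimate is of a type familiar from the fractional-moment method~\cite{AM,ETV}.

\begin{lemma}\label{lem:poly}
If $P\ne0$ is multiaffine in $k$ of the potentials and $0<r\le1/2$, then $|P|\le C^k\|P\|$ almost surely and $\Ex|P|^{-r}\le C^k\|P\|^{-r}$.
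\end{lemma}

\begin{proof}
Choose $\bar v\ge1$ with $|V_n|\le\bar v$. The first bound is immediate. For real $A,B$, not both zero,
\[
\Ex|AV_n+B|^{-r}\le C\max(|A|,|B|)^{-r}.
\]
Indeed, if $|B|\ge2\bar v|A|$, then $|AV_n+B|\ge|B|/2$. Otherwise the bounded density gives the bound $C|A|^{-r}$, which suffices. Now write $P=AV_n+B$, with $A,B$ polynomials in the other variables. One of them has norm $\|P\|$, and induction on $k$ completes the proof.
\end{proof}

Let $\psi=G_Xh$ and $w\in X$. Let $G^{(w)}$ be the Green function of $X\setminus\{w\}$, and put $\psi^{(w)}=G^{(w)}h$, extended by zero at $w$. Define $\varphi^w_w=1$ and
\begin{align*}
\varphi^w_n&=\sum_{m\sim w}G^{(w)}(n,m)\qquad(n\ne w),\\
\Sigma_w&=E+\sum_{m\sim w}\varphi^w_m,\qquad
\beta_w=h_w+\sum_{m\sim w}\psi^{(w)}_m .
\end{align*}
None of these quantities depends on $V_w$. Direct substitution gives
\begin{gather}
(H_X-E)\varphi^w=(V_w-\Sigma_w)\,\delta_w,\label{eq:phi}\\
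\psi=\psi^{(w)}+\frac{\beta_w}{V_w-\Sigma_w}\,\varphi^w .\label{eq:cavity}
\end{gather}
In particular, $G_X(w,w)=(V_w-\Sigma_w)^{-1}$ and $\varphi^w=G_X(\cdot,w)/G_X(w,w)$. On a tree, Eq.~\eqref{eq:cavity} at the site $w$ is the cavity formula for the LL of Ref.~\cite{TCT1}.

\begin{lemma}\label{lem:harnack}
Let $X$ be a cube or a torus with more than one site, $h$ a deterministic real source, $w\in X$, and $T\ge1$. Set $a=1/(4d+6)$. With probability at least $1-CT^{-a}$,
\begin{equation}\label{eq:harnack}
|h_w|\le T|\beta_w|,\qquad |\psi_m|\le T|\psi_w|\ \text{ for all }m\sim w .
\end{equation}
The constant does not depend on $X$, $h$, or $w$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of neighbors of $w$ in $X$. Eliminating the other sites of $X\setminus\{w\}$ gives
\[
\psi^{(w)}|_{\mathcal N}=(V_{\mathcal N}-S)^{-1}q ,
\]
where $V_{\mathcal N}$ is the diagonal matrix of the potentials on $\mathcal N$, and the matrix $S$ and the vector $q$ do not depend on them. Each entry of $S$ is a bounded term plus at most $4d^2$ entries of the Green function of $X\setminus(\mathcal N\cup\{w\})$. Hence $\bar S=1+\max|S_{mm'}|$ satisfies $\Ex\bar S^{1/2}\le C$.

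Put $M=\max(|h_w|,\|q\|_\infty)$. If $M=0$, then $\beta_w=0$ and $\psi$ vanishes on $\mathcal N$, so Eq.~\eqref{eq:harnack} holds. Otherwise let $D=\det(V_{\mathcal N}-S)$ and
\[
P=D\beta_w=h_wD+\sum_{m\in\mathcal N}\big[\operatorname{adj}(V_{\mathcal N}-S)\,q\big]_m .
\]
This polynomial is multiaffine in $V_{\mathcal N}$. The coefficient of $\prod_{n\in\mathcal N}V_n$ is $h_w$. Off-diagonal cofactors have degree at most $|\mathcal N|-2$, so the coefficient of $\prod_{n\in\mathcal N\setminus\{m\}}V_n$ is $q_m-h_wS_{mm}$. It follows that $M\le\bar S\|P\|$.

By Cramer's rule, $|Dh_w|$ and $|D\psi^{(w)}_m|$ are at most $C\bar S^{2d}M$ for $m\in\mathcal N$. Therefore
\[
|h_w|,\ |\psi^{(w)}_m|\le Y|\beta_w|,\qquad Y=C\bar S^{2d+1}\|P\|/|P| .
\]
Equation~\eqref{eq:cavity} gives $\beta_w=(V_w-\Sigma_w)\psi_w$ and $\psi_m=\psi^{(w)}_m+\varphi^w_m\psi_w$, so
\[
|\psi_m|\le\big(Y|V_w-\Sigma_w|+|\varphi^w_m|\big)|\psi_w| .
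\]
The variables $\bar S$, $\|P\|/|P|$, $|V_w-\Sigma_w|$, and $|\varphi^w_m|$ have bounded moments of order $1/2$. This follows from Eq.~\eqref{eq:apriori} and from Lemma~\ref{lem:poly}, applied conditionally on $S$ and $q$. For $z\ge1$ they are therefore all at most $z$, except with probability $Cz^{-1/2}$. In that case Eq.~\eqref{eq:harnack} holds with $T=Cz^{2d+3}$.
\end{proof}

\subsection*{Appendix B: Slow decay produces long clusters}

Since $E\in I$, we can choose $v_0$ and $\delta>0$ such that $|E-v_0|<2d$ and $[v_0-3\delta,v_0+3\delta]$ lies in the interior of $\operatorname{supp}\rho$. Let $J=[v_0-2\delta,v_0+2\delta]$. The same choice works for all nearby $(E,W)$. In this appendix $\Sigma_x$, $\varphi^x$, and $\beta_x$ refer to the volume $\Lambda$ and the source $f$.

We first show that a resonance is available in a fixed cube, whatever the surrounding potential. Sweeping eigenvalues across an energy is also the idea behind lower bounds on the density of states~\cite{Wegner,HM}.

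\begin{lemma}\label{lem:sweep}
There are a cube $K=B_\ell$ and $c>0$ such that, for $N>\ell$, the event $\mathcal A=\{\Sigma_x\in J\text{ for some }x\in K\}$ satisfies $\Pb_K(\mathcal A)\ge c$ almost surely. Here $\Pb_K$ is the probability conditional on the potentials outside $K$.
\end{lemma}

\begin{proof}
The hopping operator on $K$ has eigenvalues $-2\sum_{i=1}^d\cos[\pi j_i/(2\ell+2)]$, with $1\le j_i\le2\ell+1$. For large $\ell$, at least $c\ell^d$ of them lie in $(E-v_0-\delta,E-v_0+\delta)$. The bonds leaving $K$ form a perturbation of rank at most $C\ell^{d-1}$.

Let $\mathfrak n(v)$ count the eigenvalues of $H_\Lambda$ below $E$ when the potential on $K$ is $v$. Take $v\in[v_0-2\delta,v_0-\delta]^K$ and $v'\in[v_0+\delta,v_0+2\delta]^K$. The min-max principle gives
\[
\mathfrak n(v)-\mathfrak n(v')\ge c\ell^d-C\ell^{d-1},
\]
and we fix $\ell$ so that this is positive.

Draw $v$ and $v'$ independently and uniformly from these two sets, and pass from $v$ to $v'$ one site at a time, in a fixed order. At some site $x$ the count changes. Then
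\[
\det(H_\Lambda-E)=\det(H_{\Lambda\setminus\{x\}}-E)\,(V_x-\Sigma_x)
\]
vanishes for some $V_x\in J$. The first factor is almost surely nonzero, so $\Sigma_x\in J$. Each of the $|K|$ successive configurations has density at most $(\rho_-\delta)^{-|K|}$ with respect to $\Pb_K$. A union bound gives $1\le|K|(\rho_-\delta)^{-|K|}\Pb_K(\mathcal A)$.
\end{proof}

From now on, a \emph{crossing} is a self-avoiding nearest-neighbor path in $B_R$ from $0$ to $\partial B_R$. We may assume $g_R>0$, and we put $Z=R/g_R$. Since $g_R\le C$, we have $R\le CZ$ and $1/g_R\le Z$. We take $R_0>\ell+1$ so large that $Z\ge2$ and $4|B_R|\ge1/\delta$ for $R\ge R_0$. Constants can then be absorbed into powers of $Z$.

\begin{lemma}\label{lem:good}
Let $\mathcal G_x(\varepsilon)$ be the event that $\Sigma_x\in J$, $|\beta_x|\ge\varepsilon$, and $|\varphi^x|\ge\varepsilon$ along some crossing. There is $b_1$ such that, for $R\ge R_0$, $N\ge2R$, and $\varepsilon=Z^{-b_1}$,
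\begin{equation}
\sum_{x\in K}\Pb\big(\mathcal G_x(\varepsilon)\big)\ge c\,g_R^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: slow decay is compatible with resonance.}
Let $y\in\partial B_R$ attain the maximum in Eq.~\eqref{eq:xi}, and let $F=|G_{B_R}(0,y)|^s$. Given the potentials outside $K$, Cramer's rule gives $F=|P/D|^s$, with $P$ and $D$ multiaffine in the potentials on $K$. If $P\ne0$, Lemma~\ref{lem:poly} yields
\[
\Ex_KF\le C\frac{\|P\|^s}{\|D\|^s},\qquad
\Ex_KF^{-1}\le C\frac{\|D\|^s}{\|P\|^s}.
\]
By the Cauchy-Schwarz inequality and Lemma~\ref{lem:sweep},
\[
\Ex_K[F1_{\mathcal A}]\ge\frac{\Pb_K(\mathcal A)^2}{\Ex_KF^{-1}}\ge2c_1\Ex_KF
\]
for some $c_1>0$. The inequality between the outer terms is trivial if $P=0$. Hence $\Ex[F1_{\mathcal A}]\ge2c_1g_R$, and values $F<c_1g_R$ contribute at most $c_1g_R$ to this mean. Since $\Ex F^2\le C$, a second use of Cauchy-Schwarz gives
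\begin{equation}\label{eq:PZ}
\Pb(\mathcal A,\ F\ge c_1g_R)\ge c_2\,g_R^2 .
\end{equation}

\emph{Step 2: removal of irregular samples.}
Call a sample regular if the following hold:
\begin{itemize}
\item All entries of $G_{B_R}$, and all $G_\Lambda(x,x)$ with $x\in K$, have modulus at most $T$.
\item The second inequality of Eq.~\eqref{eq:harnack} holds at every $w\in B_R$, both for $\psi=G_{B_R}(\cdot,y)$ and for each $\psi=G_\Lambda(\cdot,x)$ with $x\in K$. It then holds for each $\varphi^x$ as well.
\item $|\beta_x|\ge1/T$ for all $x\in K$.
\end{itemize}
By Eq.~\eqref{eq:apriori}, Lemma~\ref{lem:harnack}, and $f\ge1$, a sample is irregular with probability at most $CR^{2d}T^{-a}$. Choose $T=Z^{b_0}$, with $b_0$ so large that this is at most $c_2g_R^2/2$. It remains to show that a regular sample with $F\ge c_1g_R$ and $\Sigma_x\in J$ belongs to $\mathcal G_x(\varepsilon)$.

\emph{Step 3: existence of a crossing.}
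Take $b_1\ge2d\ell b_0$. Then $|\beta_x|\ge\varepsilon$. Since $\varphi^x_x=1$, the Harnack inequality gives $|\varphi^x|\ge T^{-2d\ell}\ge\varepsilon$ on $K$. Let $\mathcal C$ be the component of $\{n\in B_R:|\varphi^x_n|\ge\varepsilon\}$ that contains $K$, and suppose that it does not meet $\partial B_R$.

On a bond from $m\in\mathcal C$ to $w\notin\mathcal C$ we have $|\varphi^x_w|<\varepsilon$, hence $|\varphi^x_m|\le T\varepsilon$. Thus $\varphi^x$ is small on both sides of the boundary of $\mathcal C$. By Eq.~\eqref{eq:phi}, the vector $\chi=\varphi^x1_{\mathcal C}$ satisfies
\[
(H_{B_R}-E)\chi=\frac{\delta_x}{G_\Lambda(x,x)}+r,\qquad\|r\|_\infty\le2dT\varepsilon .
\]
Apply $G_{B_R}$ and evaluate at $y$, where $\chi_y=0$. This gives
\[
|G_{B_R}(x,y)|\le2d|B_R|T^3\varepsilon .
\]
At most $d\ell$ Harnack steps lead from $x$ to $0$, so
\[
(c_1g_R)^{1/s}\le|G_{B_R}(0,y)|\le2d|B_R|T^{d\ell+3}\varepsilon .
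\]
This is false for $\varepsilon=Z^{-b_1}$ when $b_1$ is large enough. Hence $\mathcal C$ contains a crossing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $x\in K$ with $\Pb(\mathcal G_x(\varepsilon))\ge cg_R^2$. This event does not depend on $V_x$. Fix all other potentials so that it holds, and fix a crossing $\gamma$ on which $|\varphi^x|\ge\varepsilon$. By Eq.~\eqref{eq:cavity},
\[
u_n=u^{(x)}_n+\tau\beta_x\varphi^x_n,\qquad\tau=(V_x-\Sigma_x)^{-1}.
\]
For each $n\in\gamma$, the values of $\tau$ with $|u_n|<1/t$ form an interval of length at most $2/(t\varepsilon^2)$, whatever the size of $u^{(x)}_n$.

Put $\tau_0=4|B_R|/(t\varepsilon^2)\ge1/\delta$. For at least half of the values $\tau\in[\tau_0,2\tau_0]$ we have $\gamma\subset\Omega_t$. On this interval $\tau$ has density
\[
\rho(\Sigma_x+1/\tau)/\tau^2\ge\rho_-/(4\tau_0^2).
\]
The conditional probability of $\gamma\subset\Omega_t$ is therefore at least $\rho_-/(8\tau_0)$. Hence $p_R\ge c\,t\,g_R^2\varepsilon^2R^{-d}\ge tZ^{-b}$ for a suitable $b$.
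\end{proof}

\subsection*{Appendix C: Localization produces short clusters}

We prove Theorem~\ref{thm:main}(b). For the positive landscape, exponential decay of correlations is known~\cite{DGM}. Inside the spectrum $u$ is unbounded and changes sign, so we decompose it into local increments and use fractional moments.

Choose $\mu$ with $8\lambda<\mu<1/\xi$, so that $g_k\le Ce^{-\mu k}$ for all $k\ge0$. Let $t\le1$. Write $u^X=G_Xf$, $B_k(x)=x+B_k$, and $U_k(x)=u^{B_k(x)}_x$. We take $x\in B_R$ and $0\le k\le k_*=N-R-1$. For $X=B_{k+1}(x)$ or $X=\Lambda$, the resolvent identity gives
\[
u^X_x-U_k(x)=\sum_{(y,y')}G_{B_k(x)}(x,y)\,u^X_{y'},
\]
where the sum is over the bonds leaving $B_k(x)$. Equation~\eqref{eq:apriori} implies $\Ex|u^X_{y'}|^s\le C|X|$. By Cauchy-Schwarz,
\begin{equation}\label{eq:incr}
\Ex|u^X_x-U_k(x)|^{s/2}\le C(k+1)^{d-1}|X|^{1/2}e^{-\mu k/2}.
\end{equation}

Set $U_{-1}=0$, and call $B_k(x)$ \emph{bad} if
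\[
|U_k(x)-U_{k-1}(x)|>\frac1{4t(k+1)^2}.
\]
This event depends only on the potentials in $B_k(x)$. By Eq.~\eqref{eq:incr}, or Eq.~\eqref{eq:apriori} when $k=0$, its probability is at most
\[
\pi_k=Ct^{s/2}(k+1)^{2d}e^{-\mu k/2}.
\]
Equation~\eqref{eq:incr} with $X=\Lambda$ shows that $|u_x-U_{k_*}(x)|\le1/(2t)$ for all $x\in B_R$, except on an event of probability at most
\[
CN^{3d}e^{-\mu(N-R)/2}\le Ce^{-\mu R/4}.
\]
Here we used $N\ge2R$. Outside this event, every site of $\Omega_t\cap B_R$ is the center of a bad cube, because $\sum_{k\ge0}(k+1)^{-2}<2$.

Suppose then that $\Omega_t$ contains a crossing. Assign one bad cube to each of its sites. Go through these cubes in order of decreasing radius, keeping a cube if it is disjoint from those already kept. Every discarded cube meets a kept cube at least as large. The doubles $B_{2k}(x)$ of the kept cubes therefore cover the crossing.

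Following the crossing and erasing loops, we obtain disjoint bad cubes $B_{k_1}(x_1),\dots,B_{k_j}(x_j)$ with
\begin{gather*}
|x_1|\le2k_1,\qquad|x_{i+1}-x_i|\le2k_i+2k_{i+1}+1,\\
\sum_{i=1}^j(4k_i+1)\ge R .
\end{gather*}
For given radii there are at most $\prod_i(4k_i+3)^{2d}$ choices of centers. Disjoint cubes are bad independently, so such a chain exists with probability at most
\[
e^{-\lambda R}\sum_{j\ge1}\Big[\sum_{k\ge0}(4k+3)^{2d}e^{\lambda(4k+1)}\pi_k\Big]^j .
\]
Since $4\lambda<\mu/2$, the bracket is at most $Ct^{s/2}$. It is below $1/2$ for $t\le t_0$, if $t_0$ is small. Thus $p_R\le e^{-\lambda R}+Ce^{-\mu R/4}$, which proves Eq.~\eqref{eq:upper}. \qed

\subsection*{Appendix D: Clusters in a single sample}

We prove Theorem~\ref{thm:sample}.

\emph{Part (a).} Condition on the source and apply Eq.~\eqref{eq:upper} around every site of the torus. This gives $\Pb(D_N\ge R)\le CN^de^{-\lambda R}$ for $R\le N/2$. Take $R$ to be a large multiple of $\ln N$.

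For the other two parts, let $\sigma_n=\|G_\Lambda\delta_n\|$. This is the $\mathcal L^2$ landscape of Ref.~\cite{HB}, which was estimated with random sources in Ref.~\cite{KS}. Given $V$, the variable $u_n$ is a constant plus $\alpha\sum_mG_\Lambda(n,m)\zeta_m$. Hyperplane sections of a unit cube have volume bounded independently of the dimension~\cite{Hensley}, so the density of $u_n$ is at most $C/(\alpha\sigma_n)$. Therefore
\begin{equation}\label{eq:anti}
\Pb(n\notin\Omega_t\mid V)\le\frac{C}{\alpha t\sigma_n}.
\end{equation}

\emph{Part (c).} For every $\eta>0$, we have $\sigma_n\ge\|(H_\Lambda-E-i\eta)^{-1}\delta_n\|$. As $N\to\infty$, the right-hand side tends to its infinite-volume value by strong resolvent convergence. The hypothesis and translation invariance then give $\sigma_n\to\infty$ almost surely. Equation~\eqref{eq:anti} and a union bound over $B_R$ finish the proof.

\emph{Part (b).} We construct a local event that forces $\sigma_n$ to be large along a crossing, whatever the potential elsewhere. Let $R$ be large and $L=R^k$, where the integer $k$ will be taken large. Put $\Delta=[E-1/L,E+1/L]$.

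The resolvent identity, Cauchy-Schwarz, and Eq.~\eqref{eq:apriori} give
\[
|g_R(E')-g_R(E)|\le CR^d|E'-E|^s .
\]
For large $k$, Eq.~\eqref{eq:ASFH} thus yields $g_R(E')\ge cR^{-3(d-1)}$ for all $E'\in\Delta$. Apply Lemma~\ref{lem:good} in the Dirichlet cube $B_L$. There is $b_2$, independent of $k$, such that with $\varepsilon=R^{-b_2}$,
\begin{equation}\label{eq:window}
\sum_{x\in K}\Pb\big(\mathcal G_x(\varepsilon)\text{ holds at }E'\big)\ge\varepsilon\qquad(E'\in\Delta).
\end{equation}

Next we use spectral averaging~\cite{SW}. By Eq.~\eqref{eq:phi}, each solution $E'$ of $\Sigma_x(E')=V_x$ outside the spectrum of $H_{B_L\setminus\{x\}}$ is an eigenvalue of $H_{B_L}$. Its normalized eigenvector is $\psi=\varphi^x/\|\varphi^x\|$. Differentiating the definition of $\Sigma_x$ gives
\[
d\Sigma_x/dE'=\|\varphi^x\|^2=\psi_x^{-2}.
\]
Let $Q_x$ be the sum of $\psi_x^2$ over those solutions $E'\in\Delta$ for which $|\varphi^x|\ge\varepsilon$ along some crossing. These eigenvectors are orthonormal, so $Q_x\le1$. Changing variables from $V_x$ to $E'$ gives
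\[
\Ex Q_x\ge\rho_-\int_\Delta\Pb\big(\mathcal G_x(\varepsilon)\text{ holds at }E'\big)\,dE' .
\]
Set $q_0=\rho_-\varepsilon/(|K|L)$. By Eq.~\eqref{eq:window}, some $x\in K$ has $\Ex Q_x\ge2q_0$, and hence
\begin{equation}\label{eq:Q}
\Pb(Q_x\ge q_0)\ge q_0 .
\end{equation}

Let $\Pi$ be the spectral projection of $H_{B_L}$ on $\Delta$. We claim that if $Q_x\ge q_0$, there is a crossing along which
\begin{equation}\label{eq:ldos}
\Pi_{nn}\ge q_0\varepsilon^2/|B_R| .
\end{equation}
Otherwise the set $\mathcal S$ of sites of $B_R$ that violate this bound meets every crossing. Each eigenvector counted in $Q_x$ then has $\psi_n^2\ge\varepsilon^2\psi_x^2$ at some $n\in\mathcal S$. Summing gives $\sum_{n\in\mathcal S}\Pi_{nn}\ge\varepsilon^2q_0$, which contradicts the definition of $\mathcal S$.

To pass from $B_L$ to $\Lambda$, take a cutoff $0\le\theta\le1$ that equals $1$ for $|n|\le L/2$, vanishes for $|n|\ge L$, and changes by at most $2/L$ along a bond. For $n$ on the crossing, put $\chi=\theta\,\Pi\delta_n$. Since $\|[H,\theta]\|\le4d/L$,
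\[
\|(H_\Lambda-E)\chi\|\le\frac{1+4d}{L}\,\Pi_{nn}^{1/2}.
\]
On the other hand,
\[
\Pi_{nn}=\chi_n=\langle G_\Lambda\delta_n,(H_\Lambda-E)\chi\rangle\le\sigma_n\|(H_\Lambda-E)\chi\| .
\]
Together with Eq.~\eqref{eq:ldos}, these give
\[
\sigma_n^2\ge cL^2\Pi_{nn}\ge cL\varepsilon^3R^{-d}.
\]
We now fix $k$ so large that $\sigma_n\ge R^{d+3}$ along the crossing.

The event in Eq.~\eqref{eq:Q} depends only on the potentials in $B_L$. Take $R=\lceil N^\kappa\rceil$. For small $\kappa$, the torus contains at least $c(N/L)^d$ disjoint translates of $B_L$, and $q_0(N/L)^d\to\infty$. With probability tending to one, the event therefore occurs in at least one translate. Select the resulting crossing as a function of $V$ alone. Since $\alpha,t\ge1/R$, Eq.~\eqref{eq:anti} shows that it lies in $\Omega_t$, except with conditional probability at most $C|B_R|R^{-d-1}\to0$. Its diameter is at least $R\ge N^\kappa$. \qed

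\end{document}
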